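\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\LARGE\bf Light anisotropy in gas-filled ether-drift experiments: exact coefficients and sharp bounds}

\vspace*{14mm}
{\bf Abstract}
\end{center}
It has been proposed that the earth's motion through a preferred frame drives currents in a gas and makes the two-way speed of light anisotropic at the level $({\cal N}-1)V^2/c^2$. The coefficients of the angular expansion have so far been left free or fixed by an ansatz. We compute all of them for an arbitrary molecular velocity distribution, to first order in the density, to all orders in the velocity and including dispersion. The anisotropy obeys a sharp bound set by the mean kinetic energy. At room temperature the quadrupole coefficient, previously taken to be $2$ or $2/3$, is below $10^{-5}$ for any currents, steady or turbulent. For a sealed cavity we also bound the optical effect of the density changes induced by a thermal gradient, and find that it is of second order in the gradient. Any other local mechanism leaves only two anisotropy parameters. Published data from a satellite link and from gas refractometers constrain both, and the refractometer stability is incompatible with the smooth sidereal signal of the proposed size.

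\vskip 20pt
\noindent{\bf PACS}: 11.30.Cp; 03.30.+p; 51.70.+f
\end{titlepage}

\section{Introduction}

In present particle physics the vacuum is a condensate, and one may ask whether it singles out a reference frame $\Sigma$. Resonators operating in vacuum or in solids show no trace of such a frame, down to a fractional frequency shift of about $10^{-18}$ \cite{nagel}. The early interferometers, however, worked in air or helium. This leaves room for the idea that weakly bound matter responds to our motion in a way that modern experiments do not test.

Consoli and Costanzo gave this idea a definite form \cite{cc1,cc2}. In their picture a laboratory moving with velocity ${\bf V}$ is crossed by a flow of vacuum energy. The flow acts as a thermal gradient and sets up currents in a gas. For a gas of refractive index ${\cal N}=1+\epsilon$, with $\beta=V/c$, they obtained a two-way speed of light of the form
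\begin{equation}\label{legendre}
\bar c(\theta)=\frac{c}{\cal N}\Big[1-\epsilon\beta^2\sum_{\ell\ {\rm even}}\zeta_\ell P_\ell(\cos\theta)\Big]
\end{equation}
where $\theta$ is the angle between the light and ${\bf V}$. The $\zeta_\ell$ were assumed to be of order unity, and their calculation from the motion of the molecules was left as an open problem. With the choice $\zeta_2=2$, Ref.~\cite{cc2} predicted frequency shifts of $10^{-11}$ to $10^{-10}$ in gas-filled resonators.

Later work \cite{cmp,cpr,cp21,cp24} adopted $\zeta_0=4/3$ and $\zeta_2=2/3$, on the basis of an ansatz for the effective metric. It also allowed the drift to fluctuate irregularly, and traced the residuals of the classical experiments to temperature differences of $0.2$ to $0.3$ mK in the gas. The most recent review \cite{cp24} still presents the $\zeta_\ell$ as arbitrary coefficients of order unity. On the other side, Sfarti and Shanahan \cite{shanahan} stressed that relativistic velocity addition gives a null result for a gas at rest in the apparatus. That argument does not settle the matter, because the proposal concerns a gas driven out of equilibrium.

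In this paper we solve the problem for a gas in an arbitrary state of motion. The tools are standard. The index of a dilute medium is a sum of forward scattering amplitudes \cite{foldy}, and the average over moving scatterers has been discussed for matter waves in Ref.~\cite{champenois}. A light cone governed by the stress tensor of a background is also familiar from quantum electrodynamics \cite{dittrich}. What is new, to our knowledge, is the determination of the $\zeta_\ell$, the bounds that follow, and the comparison with existing measurements in gases.

Sect.~2 contains the calculation of the coefficients and the bound on the anisotropy. In Sect.~3 we add the effect of density changes and bound the signal of sealed resonators. Sect.~4 treats mechanisms other than currents and compares them with published data. Sect.~5 gives our conclusions.

\section{The two-way speed of light in a gas of moving molecules}

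We make three assumptions in this section. First, as in the convective mechanism of Ref.~\cite{cc2}, the drift changes the state of the gas but leaves Maxwell's equations and the rest-frame response of a molecule unchanged. Second, this response is an isotropic polarizability $\varepsilon_0\alpha(\omega)$, as for noble gases and for molecules that are not aligned. Third, we work to first order in the number density $n$, as is done in Eq.~(\ref{legendre}). Then $\epsilon=n\alpha(\omega)/2$ is the refractivity of the molecules at rest.

The distribution of the molecular velocities ${\bf u}$ is arbitrary. It may depend on position and time, on scales longer than the optical wavelength and period. We denote its average by $\langle\dots\rangle$ and put $b=u/c$ and $\gamma=(1-b^2)^{-1/2}$.

Let us divide the gas into streams, labelled by $j$, with four-velocity $U_j$ and laboratory density $n_j$. For the moment we set $c=1$. A wave $A^\mu e^{-ik\cdot x}$ has frequency $\omega_j=k\cdot U_j$ in the frame of stream $j$, where the susceptibility is $\chi_j=(n_j/\gamma_j)\,\alpha(\omega_j)$. With $E_j^\mu=F^{\mu\nu}U_{j\nu}$, Maxwell's equations read
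\begin{equation}
\partial_\mu\Big[F^{\mu\nu}+\sum_j\chi_j\big(E_j^\mu U_j^\nu-E_j^\nu U_j^\mu\big)\Big]=0
\end{equation}
or, explicitly,
\begin{equation}\label{wave}
k^2A^\nu-k^\nu k\!\cdot\! A+\sum_j\chi_j\Big[\omega_j^2A^\nu-\omega_j\big(k^\nu U_j\!\cdot\! A+U_j^\nu k\!\cdot\! A\big)+k^2U_j^\nu\, U_j\!\cdot\! A\Big]=0
\end{equation}
In the gauge $A^0=0$, the component $\nu=0$ shows that $k\cdot A$ is of first order in the $\chi_j$. The same is true of $k^2$. Contracting Eq.~(\ref{wave}) with a spatial vector $e_\nu$ orthogonal to ${\bf k}$ removes the terms in $k^\nu$, and to first order leaves
\begin{equation}
\Big(k^2+\sum_j\chi_j\omega_j^2\Big)\,e\cdot A=0
\end{equation}
The two polarizations thus have the same index. Now $k^2=\omega^2[1-{\cal N}^2(\hat{\bf k})]$, and $\omega_j/\omega$ is the Doppler factor $\gamma(1-x)$, with $x=\hat{\bf k}\cdot{\bf u}/c$. Therefore
\begin{equation}\label{oneway}
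{\cal N}(\hat{\bf k})-1=\epsilon\,\Big\langle\frac{h(\gamma-\gamma x)}{\gamma}\Big\rangle ,
\qquad h(D)\equiv D^2\,\frac{\alpha(D\omega)}{\alpha(\omega)}
\end{equation}
As a check, the term linear in ${\bf u}$ is $-(2\epsilon+\omega\, d\epsilon/d\omega)\langle x\rangle$. This is the Fresnel drag with Lorentz's dispersive correction.

The two-way speed is given by $c/\bar c=1+\bar\epsilon$, where $\bar\epsilon$ is the mean of Eq.~(\ref{oneway}) over $\pm\hat{\bf k}$:
\begin{equation}\label{twoway}
\bar\epsilon(\hat{\bf k})=\epsilon\,\langle\Phi\rangle ,\qquad
\Phi=\frac{h(\gamma+\gamma x)+h(\gamma-\gamma x)}{2\gamma}
\end{equation}
Notice that $\Phi$ is even in ${\bf u}$. The odd part of the distribution, which carries both the mass current and the heat current, drops out exactly.

To obtain the coefficients, we fix ${\bf u}$ and expand $h(\gamma-\gamma b\mu)/\gamma$ in Legendre polynomials of $\mu=\hat{\bf u}\cdot\hat{\bf k}$. Eq.~(\ref{twoway}) retains the even orders. By Rodrigues' formula and $\ell$ integrations by parts, the coefficient of even order $\ell$ is
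\begin{equation}
\frac{2\ell+1}{2^{\ell+1}\ell!}\,\gamma^{\ell-1}b^\ell\int_{-1}^1 d\mu\,(1-\mu^2)^\ell\,h^{(\ell)}(\gamma-\gamma b\mu)
=\frac{\gamma^{\ell-1}b^\ell\,h_\ell(b)}{(2\ell-1)!!}
\end{equation}
Here $h_\ell(b)$ is the mean of the derivative $h^{(\ell)}(\gamma-\gamma b\mu)$ with weight proportional to $(1-\mu^2)^\ell$, and $(-1)!!=1$. If the gas is symmetric about ${\bf V}$, as Eq.~(\ref{legendre}) presupposes, the addition theorem replaces $P_\ell(\mu)$ inside the average by $P_\ell(\hat{\bf u}\cdot\hat{\bf V})P_\ell(\cos\theta)$. We arrive at
\begin{equation}\label{zeta}
\beta^2\zeta_\ell=\frac{1}{(2\ell-1)!!}\,\Big\langle\gamma^{\ell-1}\,b^\ell\,h_\ell(b)\,P_\ell(\hat{\bf u}\cdot\hat{\bf V})\Big\rangle-\delta_{\ell0}
\end{equation}
This determines every coefficient in Eq.~(\ref{legendre}). The multipole of order $\ell\ge2$ starts at the $\ell$-th power of the \emph{molecular} velocity in the laboratory. Without dispersion one has $h=D^2$, and the series terminates exactly:
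\begin{equation}
\beta^2\zeta_0=\big\langle\gamma(1+b^2/3)\big\rangle-1,\qquad
\beta^2\zeta_2=\frac23\big\langle\gamma b^2P_2(\hat{\bf u}\cdot\hat{\bf V})\big\rangle,\qquad
\zeta_{\ell\ge4}=0
\end{equation}

The result also identifies the model of Refs.~\cite{cpr,cp21,cp24}. Take a single stream with ${\bf u}=-{\bf V}$, no dispersion and proper refractivity $\epsilon'=\epsilon/\gamma$. Eq.~(\ref{oneway}) gives
\begin{equation}
{\cal N}(\hat{\bf k})-1=\epsilon'\big[1+2\beta\cos\theta+\beta^2(1+\cos^2\theta)+\dots\big]
\end{equation}
which is Eq.~(16) of Ref.~\cite{cp21}. That model has the optics of a gas which stays at rest in $\Sigma$ and crosses the apparatus at the full speed $V$.

We now turn to the bounds, for which no symmetry of the distribution is needed. Suppose that $b\le b_*$, so that all Doppler factors lie between $1/D_*$ and $D_*=\sqrt{(1+b_*)/(1-b_*)}$. Let $K_*$ be the largest value of $|h''|/2$ and of $|(h/D)'|$ on this interval. Without dispersion $K_*=1$ and no cutoff is needed. By Taylor's theorem,
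\begin{equation}\label{taylor}
\Phi=\frac{h(\gamma)}{\gamma}+\frac12\,\gamma x^2\,h''(\xi)
\end{equation}
for some $\xi$ in the interval. The first term does not depend on the direction of the light. For two orthogonal directions, the anisotropy $\Delta\bar c=\bar c(\hat{\bf k}_2)-\bar c(\hat{\bf k}_1)$ is then, to leading order in the velocities,
\begin{equation}\label{stress}
\frac{\Delta\bar c}{c}=\epsilon\Big(1+\frac{2\omega\alpha'}{\alpha}+\frac{\omega^2\alpha''}{2\alpha}\Big)\frac{\Pi_{11}-\Pi_{22}}{n\,mc^2}
\end{equation}
where $m$ is the molecular mass and $\Pi_{ij}=nm\langle u_iu_j\rangle$. A gas-filled interferometer therefore compares the difference of two normal stresses with the rest energy density of the gas.

To all orders, Eq.~(\ref{taylor}) and $x_1^2+x_2^2\le b^2$ give
\[
|\Phi_1-\Phi_2|\le K_*\gamma b^2=K_*(\gamma-1/\gamma)
\]
The function $\gamma-1/\gamma$ is concave. Let $\bar E$ be the mean kinetic energy per molecule, including that of any flow, and put $\bar\gamma=1+\bar E/mc^2$. Jensen's inequality yields
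\begin{equation}\label{bound}
\frac{|\Delta\bar c|}{c}\le\epsilon\,K_*\Big(\bar\gamma-\frac1{\bar\gamma}\Big)\le 2\epsilon\,K_*\frac{\bar E}{mc^2}
\end{equation}
The first inequality is sharp. Without dispersion it is an equality for two opposite streams of equal speed along $\hat{\bf k}_1$. Since $h(1)=1$ implies $|h(\gamma)/\gamma-1|\le K_*(\gamma-1)$, Eq.~(\ref{taylor}) also bounds the whole effect of the motion, isotropic part included:
\begin{equation}\label{total}
|\bar\epsilon(\hat{\bf k})-\epsilon|\le3\epsilon\,K_*\frac{\bar E}{mc^2}
\end{equation}
For a mixture one adds the contributions of the species.

It remains to evaluate $K_*$. Write $\alpha(\omega)=\sum_if_i/(\Omega_i^2-\omega^2)$ with $f_i\ge0$ and $\Omega_i\ge\Omega_0>D_*\omega$. Then $h$ is a convex combination of the functions $(1-s_i)D^2/(1-s_iD^2)$, with $s_i=\omega^2/\Omega_i^2$. Differentiating these, one finds
\begin{equation}
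K_*\le\frac{(1-s)(1+3sD_*^2)}{(1-sD_*^2)^3},\qquad s=\frac{\omega^2}{\Omega_0^2}
\end{equation}
We take $b_*=0.01$, which corresponds to about $190$ keV for helium and is no restriction for a neutral laboratory gas. For wavelengths of $633$ nm or longer, $K_*<1.05$ in helium ($\hbar\Omega_0=21$ eV) and $K_*<1.15$ in nitrogen ($\hbar\Omega_0=12$ eV).

Let us define a kinetic temperature by $\bar E=3k_BT/2$, without assuming equilibrium. Eq.~(\ref{zeta}) gives $|\zeta_2|\le2K_*k_BT/mV^2$. For $T=293$ K and the velocity $V=370$ km/s of the microwave background dipole, where $\beta^2=1.52\times10^{-6}$, this is
\begin{equation}\label{numbers}
|\zeta_2|<9.4\times10^{-6}\ \ ({\rm He}),\qquad |\zeta_2|<1.5\times10^{-6}\ \ ({\rm N}_2)
\end{equation}
To reach $\zeta_2=2/3$ one would need $\bar E\ge mV^2/2K_*$. This is $2.7$ keV per helium atom, about a hundred times the ionization energy. The bounds hold at each point and at each instant, so they apply equally to an irregular drift \cite{cmp,cp21} and to the gas in the classical interferometers.

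\section{Ether-drift experiments with sealed gas cavities}

A thermal gradient can affect a resonator in a second way, by changing the density along the beam. This is the basis of the thermal interpretation of Refs.~\cite{cpr,cp21}, in which $\delta\epsilon/\epsilon\sim\delta T/T\sim10^{-6}$. In a sealed cavity, however, the number of molecules is fixed and only their redistribution matters.

We consider a horizontal cylinder of radius $R$ and length $L$, with the origin at its centre and $z$ vertical. The drift may heat the walls and the gas in any way that is linear in a polar vector, with any time dependence. Let $T_0+T_c({\bf x},t)$ be the temperature it would produce by conduction alone. Inversion leaves the cylinder unchanged and reverses the vector, so that
\begin{equation}\label{odd}
T_c(-{\bf x},t)=-T_c({\bf x},t)
\end{equation}
We denote by $G$ the largest value of $|\nabla T_c|$. The uniform effective gradient of Ref.~\cite{cc2} is the simplest example.

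Convection adds a velocity field ${\bf v}$ and a temperature $\vartheta$. Both vanish on the walls, which we take to be good thermal conductors. In the Boussinesq approximation,
\begin{align}
\partial_t{\bf v}+{\bf v}\cdot\nabla{\bf v}&=-\nabla p+\nu_g\nabla^2{\bf v}+\frac{g}{T_0}(T_c+\vartheta)\,\hat{\bf z},\qquad\nabla\cdot{\bf v}=0\label{ns}\\
\partial_t\vartheta+{\bf v}\cdot\nabla\vartheta&=\kappa\nabla^2\vartheta-{\bf v}\cdot\nabla T_c\label{heat}
\end{align}
where $\nu_g$ is the kinematic viscosity, $\kappa$ the thermal diffusivity and $g$ the acceleration of gravity. We bound the solutions by the energy method \cite{serrin}, keeping all nonlinear terms.

Let $[\dots]$ be the volume average and $\|\dots\|$ the corresponding rms value. For a field $\psi$ that vanishes on the walls, $\|\nabla\psi\|^2\ge\Lambda\|\psi\|^2$ with $\Lambda=j_0^2/R^2$, where $j_0=2.405$ is the first zero of $J_0$. Incompressibility gives $[{\bf v}\cdot\nabla(zT_c)]=0$. Since $\|z\|=R/2$, it follows that
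\begin{equation}
\big|[v_zT_c]\big|=\big|[z\,{\bf v}\cdot\nabla T_c]\big|\le\tfrac12GR\,\|{\bf v}\|
\end{equation}
We multiply Eq.~(\ref{ns}) by ${\bf v}$ and Eq.~(\ref{heat}) by $\vartheta$, and average. The advection and pressure terms drop out, and we obtain
\begin{equation}\label{energy}
\frac{d\|{\bf v}\|}{dt}\le-\nu_g\Lambda\|{\bf v}\|+\frac{g}{T_0}\Big(\frac{GR}{2}+\|\vartheta\|\Big),\qquad
\frac{d\|\vartheta\|}{dt}\le-\kappa\Lambda\|\vartheta\|+G\|{\bf v}\|
\end{equation}
Suppose that ${\bf v}$ and $\vartheta$ vanish initially, and let $X$ and $Y$ be the largest values of $\|{\bf v}\|$ and $\|\vartheta\|$ up to any given time. Integrating Eq.~(\ref{energy}) gives
\[
X\le\frac{g}{T_0\nu_g\Lambda}\Big(\frac{GR}{2}+Y\Big),\qquad Y\le\frac{GX}{\kappa\Lambda}
\]
Hence, provided $r<1$,
\begin{equation}\label{theta}
\|\vartheta\|\le\frac{r}{1-r}\,\frac{GR}{2},\qquad r\equiv\frac{g\,G\,R^4}{j_0^4\,T_0\,\nu_g\,\kappa}
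\end{equation}
at all times. Other initial data add only a decaying transient, because the linear system that majorizes Eq.~(\ref{energy}) is stable for $r<1$.

The resonator frequency changes by $\delta\nu/\nu_0=-[W\,\delta\bar\epsilon]$, where $W$ is the mode intensity averaged over a wavelength and normalized by $[W]=1$. For a symmetric resonator $W$ is even under inversion. A Gaussian mode of local radius $w'$ has $W=2(R/w')^2\exp(-2\rho^2/w'^2)$ at distance $\rho$ from the axis. Thus $\|W-1\|\le\|W\|\le R/w$, where $w$ is the waist. At fixed number of molecules,
\[
\frac{\delta n}{n}=-\frac{T_c+\vartheta-[T_c+\vartheta]}{T_0}
\]
so that the beam sees the mean density change
\begin{equation}
\Big[W\frac{\delta n}{n}\Big]=-\frac{[(W-1)(T_c+\vartheta)]}{T_0}=-\frac{[(W-1)\,\vartheta]}{T_0}
\end{equation}
In the last step $T_c$ has cancelled by Eq.~(\ref{odd}). We now use the Schwarz inequality with Eq.~(\ref{theta}), and add the bound (\ref{total}) for the molecular motion. The shift of each cavity, measured from its value for a uniform gas of molecules at rest, satisfies
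\begin{equation}\label{signal}
\frac{|\delta\nu|}{\nu_0}\le\epsilon\left(3K_*\frac{\bar E}{mc^2}+\frac{R}{w}\,\frac{GR}{2T_0}\,\frac{r}{1-r}\right)
\end{equation}
The beat between two cavities is bounded by the sum of two such terms. This holds for any two gases and any orientation, with or without active rotation.

The density term in Eq.~(\ref{signal}) is quadratic in $G$. As an example, take $R=5$ mm, $w=0.25$ mm, $L=10$ cm and $G=3$ mK/m, so that the whole $0.3$ mK of Ref.~\cite{cp21} falls across one cavity. For nitrogen at $293$ K and atmospheric pressure we use $\epsilon=2.8\times10^{-4}$, $\nu_g=1.5\times10^{-5}$ m$^2$/s and $\kappa=2.1\times10^{-5}$ m$^2$/s. Then $r=6\times10^{-6}$, and the two terms in parentheses are $5.0\times10^{-12}$ and $3.1\times10^{-12}$. For helium, with $\epsilon=3.3\times10^{-5}$, the first term is $3.2\times10^{-11}$ and the second is negligible. The variable part of the beat of two equal cavities obeys
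\begin{equation}\label{beat}
\frac{|\Delta\nu|}{\nu_0}<5\times10^{-15}\ \ ({\rm N}_2),\qquad
\frac{|\Delta\nu|}{\nu_0}<3\times10^{-15}\ \ ({\rm He})
\end{equation}
The corresponding values of $\epsilon\beta^2$ are $4\times10^{-10}$ and $5\times10^{-11}$. For the density term to reach $\beta^2$, the gradient would have to be of order $1$ K/m.

A few remarks delimit this result. The Boussinesq approximation neglects relative density changes of order $(GL/T_0)^2\sim10^{-12}$, too small to affect the comparison. In a cell without inversion symmetry a term linear in the gradient survives. It varies as the first harmonic of the rotation angle and cannot imitate the second harmonic of Eq.~(\ref{legendre}). In a molecular gas a shear flow also aligns the molecules \cite{hess}, an effect not included in Eq.~(\ref{signal}). We estimate its relative size as the shear rate times the collision time, about $10^{-14}$ in our example. Finally, Eq.~(\ref{signal}) does not apply to interferometers open to the room, where ordinary temperature differences can shift the fringes \cite{shankland}.

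\section{Other mechanisms and existing measurements in gases}

Ref.~\cite{cc2} notes that a direction-dependent interaction of light with the medium might mimic the currents. To cover this case we drop the microscopic assumptions of Sect.~2. We only require that the two-way refractivity of a homogeneous gas depend on $\hat{\bf k}$, on the linear polarization ${\bf e}$ and on $\boldsymbol\beta={\bf V}/c$, and that it be smooth at $\boldsymbol\beta=0$.

By rotational covariance, $\bar\epsilon$ is a function of the components $\beta_k,\beta_e,\beta_f$ along $\hat{\bf k}$, ${\bf e}$ and ${\bf f}=\hat{\bf k}\times{\bf e}$. It is unchanged under ${\bf e}\to-{\bf e}$, which reverses $(\beta_e,\beta_f)$. It is also unchanged under $\hat{\bf k}\to-\hat{\bf k}$, which reverses $(\beta_k,\beta_f)$. Up to second order only the three squares survive, so that
\begin{equation}\label{general}
\bar\epsilon=\epsilon\big[1+a_0\beta^2+a_1\beta_k^2+a_2(\beta_e^2-\beta_f^2)\big]
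\end{equation}
This parallels the splitting into non-birefringent and birefringent terms in the photon sector of the Standard Model Extension \cite{km}. After averaging over polarizations, $\zeta_2=2a_1/3$ and all $\zeta_{\ell\ge4}$ vanish at this order, whatever the mechanism. Ref.~\cite{cc2} corresponds to $a_1=3$ and Refs.~\cite{cpr,cp21,cp24} to $a_1=1$, both with $a_2=0$.

An anisotropy of the electric susceptibility gives a term in $\beta_e^2$. This includes molecular alignment, collision-induced anisotropy and a new local electric-dipole coupling. The identity $2\beta_e^2=\beta^2-\beta_k^2+(\beta_e^2-\beta_f^2)$ shows that all such mechanisms have
\begin{equation}\label{dipole}
a_1=-a_2
\end{equation}
They cannot produce an ether-drift signal without making the gas birefringent to the same degree.

The atmosphere provides a long test path for birefringence. If reflection symmetry holds, the term $a_2$ is also the birefringence for one-way propagation. Light from space then acquires a retardance
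\begin{equation}
\Gamma=\frac{4\pi}{\lambda}\,|a_2|\,\beta^2\sin^2\theta\int\epsilon\,dl\ \gtrsim\ 50\,|a_2|\sin^2\theta\ \ {\rm rad}
\end{equation}
where we have used $\lambda=847$ nm and the zenith value $\int\epsilon\,dl=2.3$ m. Toyoshima et al.\ \cite{toyoshima} received circularly polarized light of this wavelength from an orbiting satellite. They found the polarization preserved within $1.6^\circ$ rms, which we conservatively double to $0.056$ rad on the Poincar\'e sphere. A linear retarder displaces a circular state by the angle $\Gamma$, whatever its axes. Since $\theta$ and the path length vary during a pass, $\Gamma$ cannot remain at a non-zero multiple of $2\pi$. Hence $|a_2|\sin^2\theta\lesssim10^{-3}$ along the track. Allowing a factor of ten for the geometry, which we have not reconstructed, we obtain the order-of-magnitude limit
\begin{equation}\label{a2}
|a_2|\lesssim10^{-2}
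\end{equation}
By Eq.~(\ref{dipole}), the same limit applies to $a_1$ for every electric-dipole mechanism.

The remaining case, $a_2=0$ and $a_1\ne0$, requires a gas-filled cavity. Such cavities are already operated for pressure metrology. A Fabry--Perot refractometer compares a gas-filled resonator with an evacuated one, which is the non-symmetric arrangement considered in Ref.~\cite{cc2}. It infers the pressure $P$ from $\bar\epsilon$. When the true pressure is held fixed by a piston gauge, Eq.~(\ref{general}) predicts an apparent variation $\delta P/P=a_1\,\delta(\beta_k^2)$.

The azimuth of the cavity is not needed to set a limit. Let $\beta_\parallel$ and $\beta_\perp$ be the components of $\boldsymbol\beta$ along and across the earth's axis. If the cavity points to declination $\delta$, then
\[
\beta_k=\beta_\parallel\sin\delta+\beta_\perp\cos\delta\cos\tau
\]
where $\tau$ is the sidereal phase. Over one day,
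\begin{equation}
{\rm Var}(\beta_k^2)=2\beta_\parallel^2\beta_\perp^2\sin^2\delta\cos^2\delta+\tfrac18\beta_\perp^4\cos^4\delta
\end{equation}
A horizontal axis at latitude $\phi$ has $|\sin\delta|\le\cos\phi$. The standard deviation of the readings must therefore satisfy
\begin{equation}\label{sigma}
\frac{\sigma_P}{P}\ge|a_1|\,\frac{\beta_\perp^2\sin^2\phi}{\sqrt8}
\end{equation}
The microwave background dipole has declination $-7^\circ$. Including the orbital motion, $c\beta_\perp>335$ km/s on every day of the year. At Ume\aa\ ($\phi=63.8^\circ$), Eq.~(\ref{sigma}) becomes $\sigma_P/P\ge3.5\times10^{-7}|a_1|$.

The Ume\aa\ group has published two suitable runs with nitrogen at $P=4303$ Pa. In the first, refractometer and piston gauge agreed over four days within $\pm5$ mPa at the $2\sigma$ level \cite{silander19}. In the second, with an Invar cavity, the quoted stability over 24 hours is $0.7$ mPa \cite{silander20}, which we read as one standard deviation. These figures give
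\begin{equation}\label{a1}
|a_1|<1.7\ \ \mbox{(first run)},\qquad |a_1|<0.5\ \ \mbox{(second run)}
\end{equation}
The value $a_1=3$ would produce a scatter of at least $4.5$ mPa and conflicts with both runs. The value $a_1=1$ would produce at least $1.5$ mPa and conflicts with the second.

Eq.~(\ref{a1}) rests on published summary figures, not on a fit to the time series. It assumes horizontal cavities, and that a sidereal term was neither removed in the data reduction nor cancelled by another error. It concerns the smooth modulation due to the earth's rotation, and does not constrain a signal that averages out within each reading.

\section{Summary and conclusions}

We have computed the two-way speed of light in a dilute gas with an arbitrary distribution of molecular velocities. Eq.~(\ref{zeta}) gives all the coefficients that were left undetermined in Ref.~\cite{cc2} and in later work. The scale of the anisotropy is set by the kinetic energy of the molecules in the laboratory, through the sharp bound (\ref{bound}). At room temperature the quadrupole coefficient is about five orders of magnitude or more below the values that have been assumed.

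For sealed cavities, Eq.~(\ref{signal}) includes the density changes as well. Neither currents nor a millikelvin gradient can generate the proposed signal there, whether the drift is regular or irregular. Other local mechanisms are described by the two parameters of Eq.~(\ref{general}), for which existing data give the limits (\ref{a2}) and (\ref{a1}). Our analysis leaves open a new non-birefringent coupling of light to matter that is weaker than Eq.~(\ref{a1}) or fluctuates rapidly. It does not address experiments in vacuum.

These results suggest three experimental checks:

~~i) A sealed symmetric apparatus like that of Sect.~3 should show no drift-induced signal above the level of Eq.~(\ref{beat}). A sidereal signal of order $\epsilon\beta^2$, once instrumental causes are excluded, would point to a new interaction and could not be ascribed to convection.

~ii) Such an interaction can be identified by changing the polarization. For two orthogonal horizontal cavities, Eq.~(\ref{general}) gives
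\begin{equation}
\frac{\Delta\nu}{\nu_0}=-\epsilon\,(a_1\pm a_2)\,\frac{v^2}{c^2}\cos2\theta_0
\end{equation}
where $v$ is the horizontal projection of ${\bf V}$ and $\theta_0$ is its angle with the first cavity. The upper sign holds for vertical polarization and the lower sign for horizontal polarization. By Eq.~(\ref{dipole}), every electric-dipole mechanism gives zero in the vertical case.

iii) The records of existing refractometers should be fitted at the sidereal frequency and its second harmonic, using the known azimuth of the cavity. This would turn Eq.~(\ref{a1}) into a limit with a definite confidence level, without any new apparatus.

\end{document}
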